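\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Faithful Artin group actions on monotone symplectic manifolds from bulk deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Dehn twists along any ADE configuration of Lagrangian spheres in a Gushel--Mukai or Verra fourfold generate the whole Artin group in the symplectic mapping class group. The longest chains of spheres have lengths $20$ and $19$ respectively. This gives faithful actions of $B_{21}$ and $B_{20}$, where $B_4$ and $B_5$ were known. Faithfulness follows from a criterion for monotone manifolds of any even complex dimension that involves only intersection numbers. Its proof uses bulk deformations to show that the Floer algebra of the configuration is formal.
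\end{abstract}

\section{Introduction}

Let $\Gamma$ be a Dynkin diagram of type ADE, possibly disconnected. A $\Gamma$-configuration in a symplectic manifold $X$ is a collection of Lagrangian spheres $L_1,\dots,L_m$, indexed by the vertices, in which adjacent spheres meet once transversely and all other pairs are disjoint. The Dehn twists define a homomorphism from the Artin group,
\begin{equation}\label{eq:artin}
B_\Gamma\to\pi_0\Symp(X),\qquad \sigma_i\mapsto[\tau_{L_i}].
\end{equation}
The standard proofs of injectivity \cite{KS,ST,BT} use an integer grading on Floer cohomology. A closed monotone manifold has no such grading, and injectivity can fail: the Dehn twist in an even-dimensional quadric has finite order.

Kim \cite{Kim} recently recovered a grading on summands of the monotone Fukaya category for which quantum multiplication by $c_1$ is scalar. For a connected configuration of graded spheres of integer infinitesimal dimension $\ne1$, he shows that the kernel of the action is central \cite[Theorem 1.10]{Kim}. He deduces embeddings of $B_4$ for Gushel--Mukai fourfolds and of $B_5$ for Verra fourfolds. He leaves open the center and the longest possible chain, and asks whether $B_{15}$ acts \cite[Section 5.2]{Kim}. We settle these questions.

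\begin{thm}\label{thm:fourfolds}
Let $X$ be a smooth Gushel--Mukai or Verra fourfold with a monotone K\"ahler form.
\begin{enumerate}
\item The map \eqref{eq:artin} is injective for every ADE configuration in $X$.
\item There is an $A_m$-configuration in $X$ if and only if $m\le20$ in the Gushel--Mukai case, and $m\le19$ in the Verra case.
\end{enumerate}
In particular, Dehn twists generate a copy of $B_{21}$, respectively $B_{20}$, in $\pi_0\Symp(X)$.
\end{thm}

Part (1) is a case of a general criterion, which assumes nothing about quantum cohomology.

\begin{thm}\label{thm:main}
Let $X$ be a closed monotone symplectic manifold of real dimension $2n$, with $n$ even, containing an ADE configuration $L_1,\dots,L_m$. Suppose that there is a Lagrangian sphere $K\subset X$ such that every component of $\Gamma$ has a vertex $i$ with $|K\cdot L_i|\ge3$. Then:
\begin{enumerate}
\item The full subcategory of the monotone Fukaya category on $L_1,\dots,L_m$ is quasi-isomorphic to the zigzag algebra of $\Gamma$.
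\item The twist functors along the $L_i$ define a faithful action of $B_\Gamma$ on the derived Fukaya category.
\item If the minimal Chern number of $X$ is at least two, then \eqref{eq:artin} is injective.
\end{enumerate}
\end{thm}

The constant $3$ is optimal, as one sees by taking $K=L_1$ in a quadric. The condition on the Chern number is needed only to quote the exact triangle for Dehn twists from \cite{WW}. For complete intersections the criterion gives a classification.

\begin{corollary}\label{cor:ci}
Let $X\subset\PP^N$ be a smooth Fano complete intersection of even dimension and index at least two. Then \eqref{eq:artin} is injective for all ADE configurations in $X$ if and only if $X$ is neither a quadric nor an intersection of two quadrics.
\end{corollary}

This includes the cubic fourfold, where $c_1*$ is not scalar on the zero summand. We do not treat odd $n$, non-monotone manifolds, or graphs other than Dynkin diagrams.

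\subsection{Formality from one more sphere}

We replace $K$ by a sphere $L_0$ having intersection number at least $3$, in absolute value, with every root of $\Gamma$. We then turn on all bulk deformations in the span of the spheres that leave $L_0$ unobstructed. The configuration becomes a filtered deformation of the deformed preprojective dg algebra, over the Cartan subalgebra of $\Gamma$. Such deformations are detected at the generic points of the root hyperplanes, where only one sphere survives. There, a nontrivial deformation would force $L_0$ to split into too many summands.

The link between bulk deformations of plumbings and deformed preprojective algebras appears in \cite{HLT}. The lowest-order obstruction to formality of one sphere is the discriminant of Biran--Membrez \cite{BM}. The passage from formality to a central kernel follows \cite{Kim}, but we use none of the results on infinitesimal gradings.

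\subsection{Spherical twists}

The center of $B_\Gamma$ acts on the configuration by shifts, which a $\Z/2$-grading cannot see. We detect it on $L_0$. To separate the components of $\Gamma$, we use the fragility of squared Dehn twists, found by Seidel \cite{Seidel4} and extended to bulk deformations by Siegel \cite{Siegel}.

Earlier work on closed manifolds includes Tonkonog's theorem that Dehn twists in many even-dimensional divisors have infinite order \cite{Tonkonog}. Mu\~noz-Ech\'aniz \cite{ME} poses the faithfulness question in real dimension four and proves an abelianized version for $K3$ surfaces.

\subsection{Organization of the paper}

Sections \ref{sec:algebra} and \ref{sec:twists} are algebraic, and prove formality and faithfulness. Section \ref{sec:geometry} verifies their hypotheses in the Fukaya category. Section \ref{sec:examples} treats the examples, constructing fourfolds with $A_{20}$ and $A_{19}$ singularities from plane sextics.

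\section{Algebra of curved deformations}\label{sec:algebra}

\subsection{Conventions}

Our $A_\infty$-categories are $\Z/2$-graded, with finite-dimensional cohomological morphism spaces $\Hom^*$ and Euler form $\chi$. A deformation over a complete local ring $(\OO,\mathfrak m)$ may have curvature, which vanishes modulo $\mathfrak m$. By filtered homological perturbation \cite[Section 5.4]{FOOO}, we may take categories to be minimal and strictly unital, and deformations to be strictly unital with finite free morphism modules. A twisted complex over the original category gives a curved object of any deformation.

We use the Koszul dual description of these structures \cite{Pos}. Put $R=\bigoplus\OO e_i$. A strictly unital curved $A_\infty$-structure on $R\oplus A_+$ is a pair $(d,W)$ on the completed tensor algebra $T$ of the shifted dual of $A_+$. Here $d$ is an odd $R$-linear derivation, $W\in\bigoplus e_iTe_i$ is even, $d^2=[W,\cdot]$ and $dW=0$. The derivation records the $A_+$-components of the operations, and $W$ the $R$-components. A morphism is a pair consisting of an algebra map $f$ and an odd element $b$, with
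\begin{equation}\label{eq:morphism}
f\circ d=(d'+[b,\cdot])\circ f,\qquad f(W)=W'+d'b+b^2 .
\end{equation}
A module structure on a finite free $H$ is an odd element $\Theta\in\End(H)\otimes T$ with $W+d\Theta+\Theta^2=0$. The endomorphism complex of the module is $(\End(H)\otimes T,\ d+[\Theta,\cdot])$.

\begin{defn}
An object $L$ is a \emph{sphere} if $\Hom^*(L,L)$ is even and two-dimensional, and carries a functional making the pairing between $\Hom^*(L,N)$ and $\Hom^*(N,L)$ perfect for every object $N$.
\end{defn}

The second condition extends to the split-closed derived category, and it is automatic for a weak Calabi--Yau category of even parity. If some objects, including a sphere $L$, stay uncurved over a local domain, then $L$ is a sphere among them over the fraction field. Indeed, a map of finite free complexes that is a quasi-isomorphism modulo $\mathfrak m$ is a homotopy equivalence.

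\subsection{A single sphere}

For a deformation of a sphere with basis $e,x$, we have $T=\OO\langle\!\langle t\rangle\!\rangle$ with $t$ odd. Put $s=t^2$. The structure is a pair of series $P=dt$ and $W$ in $\OO[[s]]$, and the curvature is $P(0)x+W(0)e$ up to signs. Twisting by $b=ct$, for $c\in\OO[[s]]$, replaces $(P,W)$ by $(P+2cs,\,W+cP+c^2s)$. It preserves the \emph{discriminant}
\[
D=P^2-4sW .
\]

\begin{lemma}\label{lem:field}
Let $L$ be a sphere in an uncurved category over a field $k$ of characteristic zero. If some object $Y$ satisfies $\dim\Hom^*(Y,Y)<\dim\Hom^*(L,Y)$, then $D=0$. In particular, the endomorphism algebra of $L$ is $k[x]/(x^2)$.
\end{lemma}

\begin{proof}
Since $P(0)=0$, we can twist to make $P=0$. Suppose that $W\neq0$, of order $j$ in $s$. Consider $M=\hom(L,Y)$ as a module over $E=\hom(L,L)$, with underlying space $H$. We can view $\Theta$ as a matrix over $k[[t]]$. It is divisible by $t$, by minimality, and $\Theta^2=-W$.

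We first show that $M$ is perfect, adapting the generation argument for matrix factorizations \cite{Dyck}. The matrix $t\partial_t\Theta$ is a null-homotopy of $-2sW'(s)$, so $t^{2j}$ is null-homotopic on $M$. Multiplication by $t$ is a closed even morphism from $M$ to the module with the same matrix and reversed parity. Its cone has matrix $\left(\begin{smallmatrix}-\Theta&0\\ t&\Theta\end{smallmatrix}\right)$. The action of $x$ is the coefficient of $t$, so the cohomology of this cone is freely generated over $H^*(E)$ by the first copy of $H$. The cone is therefore a free module. It follows that the cone of $t^{2j}$, which is $M\oplus M[1]$, is perfect.

Hence $Y_1=M\otimes_EL$ is split-generated by $L$, and the cone $Y_2$ of $Y_1\to Y$ has $\Hom^*(L,Y_2)=0$. Since $L$ is a sphere, $\Hom^*(Y_2,L)=0$ as well. Thus $Y\cong Y_1\oplus Y_2$, and $\dim\Hom^*(Y,Y)\ge\dim\Hom^*(M,M)$.

The endomorphism complex $G$ of $M$ is free over $k[[s]]$. Write $\Theta\equiv\theta t \bmod s$. Then $G/sG=\End(H)\oplus\End(H)t$, with differential $u\mapsto\pm[\theta,u]t$. The centralizer of $\theta$ has dimension at least $\dim H$. So
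\[
2\dim H\le\dim H^*(G/sG)\le2\dim H^*(G)\le2\dim\Hom^*(Y,Y),
\]
a contradiction.
\end{proof}

\begin{proposition}\label{prop:rankone}
Let $L,Y$ be spheres with $|\chi(L,Y)|\ge3$. Consider a deformation over $\OO=\C[[a_1,\dots,a_m]]$ in which $Y$ is uncurved, and in which $p=P(0)$ has nonzero linear term. Then $p^2$ divides the discriminant of $L$.
\end{proposition}

\begin{proof}
Since $Y$ is uncurved, $\hom(L,Y)$ is a module. Write $\Theta=\Theta_0+\Theta_1t$, with $\Theta_0$ odd and $\Theta_1$ even matrices over $\OO[[s]]$. The module equation says
\[
[\Theta_0,\Theta_1]=0,\qquad s\Theta_1^2+P\Theta_1+W=-\Theta_0^2 .
\]
Let $F$ be the fraction field of $\OO$. By Hensel's lemma, $sy^2+Py+W=0$ has a root $y\in F[[s]]$. The matrix $s\Theta_1+sy+P$ is invertible over $F[[s]]$, and
\[
\Theta_1-y=-(s\Theta_1+sy+P)^{-1}\Theta_0^2 .
\]
The right side is half a supercommutator with $\Theta_0$, so its supertrace vanishes. Therefore $y=\str(\Theta_1)/\chi(L,Y)$ lies in $\OO[[s]]$, and
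\[
D=(P+2sy)^2,\qquad W(0)=-p\,y(0).
\]
In particular $L$ is uncurved modulo $p$. Over the fraction field of $\OO/p$ we have $\dim\Hom^*(Y,Y)=2$ and $\dim\Hom^*(L,Y)\ge3$. Lemma \ref{lem:field} gives $D\equiv0 \bmod p$, so $p$ divides $P+2sy$.
\end{proof}

\subsection{Hochschild cohomology and root hyperplanes}

Choose an orientation $Q$ of $\Gamma$. Put $S=\C[a_1,\dots,a_m]$, with completion $\widehat S$, and identify a root $\sum n_i\alpha_i$ with the linear form $\sum n_ia_i$. Let $\Pi$ be the path algebra over $S$ with arrows $c,c^*$ for $c\in Q$ and a loop $t_i$ at each vertex, with differential
\[
d_0c=d_0c^*=0,\qquad d_0t_i=a_ie_i-e_i\Big(\sum_{c\in Q}[c,c^*]\Big)e_i .
\]
The $t_i$ have \emph{degree} $-1$, and the other generators degree $0$. We give $c$ \emph{weight} $0$, and $c^*,t_i,a_i$ weight $1$. At $a=0$ we get the Ginzburg algebra, which is Koszul dual to the zigzag algebra $Z_\Gamma$. For a dg bimodule $N$, the Hochschild complex is
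\[
C(N)=\operatorname{Der}(\Pi,N)[-1]\oplus\bigoplus_ie_iNe_i .
\]
It has a finite filtration whose quotients are shifts of the complexes $e_iNe_j$, so it preserves quasi-isomorphisms. We quote two facts.
\begin{itemize}
\item The Hochschild cohomology of the Ginzburg algebra over $\C$ has dimension $m$ in each degree $\le2$, and vanishes in higher degrees. See \cite{EL} for types $A$ and $D$, and \cite[Section 5]{LU}, with $n=2$, for all types.
\item Specialize $a$ to a point over an algebraically closed field of characteristic zero. Then $H^0(\Pi)$ is the deformed preprojective algebra. It is zero if no root vanishes at the point, and is a matrix algebra if exactly one positive root vanishes \cite[Sections 5, 7]{CBH}.
\end{itemize}

\begin{lemma}\label{lem:pure}
Every associated prime of $H^{2j}(C(\Pi))$ has height one. The module $H^2(C(\Pi))$ is generated by the derivations $\partial_{t_i}$.
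\end{lemma}

\begin{proof}
Weights are bounded below, so the first fact shows that $C(\Pi)$ is homotopy equivalent to a complex $\cdots\to S^m\to S^m\to S^m$ ending in degree $2$. By the second fact, $\Pi$, and hence $C(\Pi)$, is acyclic over the fraction field. Counting ranks from the right, the differentials out of odd degrees are injective and the others vanish. So $H^{2j}$ is torsion of projective dimension at most one, which gives the first claim.

The $\partial_{t_i}$ have weight $-1$, and there are no cochains of degree $1$ and weight $-1$. They thus form a basis of $H^2$ at $a=0$, and Nakayama's lemma gives the second claim.
\end{proof}

Call a structure $(d,W)$ on the weight completion of $\Pi$ \emph{admissible} if
\begin{equation}\label{eq:leading}
(d,W)=(d_0,0)+\phi+(\text{higher weight}),
\end{equation}
with $\phi$ homogeneous of some weight $w>0$. Then $\phi$ is an even cocycle in $C(\Pi)$. We regard $(d,W)$ as a curved category with objects $L_1,\dots,L_m$.

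For a positive root $\alpha$, let $U_\alpha=\bigoplus U_i$ be the indecomposable representation of $Q$ of dimension $\alpha$. It defines a twisted complex $L_\alpha=\bigoplus U_i\otimes L_i$ at $a=0$. The Maurer--Cartan equation holds because $W$ and the image of $d$ have positive weight. Put $N_\alpha=\End(U_\alpha)\otimes S\langle t\rangle$, where $t$ has degree $-1$ and weight $1$, and $dt=\alpha$.

\begin{lemma}\label{lem:restrict}
There is a dg algebra map $\rho_\alpha:\Pi\to N_\alpha$, preserving degree and weight, with the following properties.
\begin{enumerate}
\item For any structure \eqref{eq:leading}, the endomorphisms of $L_\alpha$ have an even model of rank two. Its structure is $(\alpha\partial_t,0)+\psi+(\text{higher weight})$, with $\psi$ of weight $w$. The cocycles $\rho_{\alpha*}\phi$ and $\rho_\alpha^*\psi$ are cohomologous in $C(N_\alpha)$.
\item The map $\rho_\alpha$ is a quasi-isomorphism after localization at the prime $(\alpha)$.
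\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $(d_0,0)$ at $a=0$, the endomorphism complex of $L_\alpha$ is the sum of the standard complex computing $\operatorname{Ext}^*_Q(U_\alpha,U_\alpha)=\C$ and its dual. Its cohomology is spanned by the unit and by a class $(p_i)\in\bigoplus\End(U_i)$ of degree $2$ with $\sum\tr p_i=1$. Fix a homogeneous contraction onto this cohomology, compatible with the unit. Homological perturbation gives a rank-two structure $(P,W')$ and an $A_\infty$-morphism from it to the endomorphisms of $L_\alpha$. Adding the twisting differential to this morphism gives a pair $(f,b)$ as in \eqref{eq:morphism}, with values in $\End(U_\alpha)\otimes\widehat S\langle\!\langle t\rangle\!\rangle$.

For $(d_0,0)$ all these data are homogeneous. Hence $b=W'=0$, $P$ is a linear form, and $f(t_i)=p_it$. Taking the trace of $f(\sum d_0t_i)$ gives $P=\alpha$. Define $\rho_\alpha$ to be this $f$. For a general structure \eqref{eq:leading}, the data change in weights $\ge w$. The weight $w$ part of \eqref{eq:morphism} says that $\rho_{\alpha*}\phi-\rho_\alpha^*\psi$ is the coboundary of the weight $w$ part of $(f,b)$.

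(2) Both sides are free over $S$ and acyclic over its fraction field. It therefore suffices to work over the algebraic closure $k$ of the residue field of $(\alpha)$. There $\rho_\alpha$ makes $U=U_\alpha\otimes k$ a module over the matrix algebra $H^0(\Pi)$. It is simple, since $\alpha$ is indivisible.

The product $U^\vee\otimes^{\mathbb L}_\Pi U$ is computed by a self-dual three-term complex of Euler characteristic $(\alpha,\alpha)=2$. So its cohomology is one-dimensional in degrees $0$ and $-2$ and zero otherwise. The class of degree $-2$ is $\sum\tr_i\otimes t_i$. Since $\sum\tr p_i=1$, the induced map $U^\vee\otimes^{\mathbb L}_\Pi U\to k\otimes^{\mathbb L}_{k\langle t\rangle}k$ is a quasi-isomorphism. Filtering by powers of $t$ gives
\[
U^\vee\otimes^{\mathbb L}_\Pi(U\otimes k\langle t\rangle)\simeq k .
\]
Thus $U^\vee\otimes^{\mathbb L}_\Pi-$ kills the cone of $\rho_\alpha$. This cone is bounded above. If it were not acyclic, its top cohomology would be a nonzero $H^0(\Pi)$-module killed by $U^\vee\otimes_{H^0(\Pi)}-$, which is impossible.
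\end{proof}

\begin{corollary}\label{cor:detect}
The map $H^{2j}(C(\Pi))\to\bigoplus_{\alpha>0}H^{2j}(C(N_\alpha))$ is injective.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:pure}, injectivity can be checked at primes of height one. If the prime contains no root, then $\Pi$ is acyclic there. Otherwise apply Lemma \ref{lem:restrict}(2).
\end{proof}

\subsection{Formality}\label{ssec:formality}

Let $\mathcal C$ be a weak Calabi--Yau category of even parity over $\C$, whose objects $L_0,\dots,L_m$ are spheres. For distinct $i,j\ge1$, assume that $\Hom^*(L_i,L_j)$ is one-dimensional if $i,j$ are adjacent in $\Gamma$, and zero otherwise. After shifts these spaces are odd, so $\chi$ restricts to the Cartan form. We make two hypotheses.
\begin{itemize}
\item[(H1)] $|\chi(\alpha,L_0)|\ge3$ for every root $\alpha$.
\item[(H2)] $\mathcal C$ has a deformation over $\widehat S$ in which $L_0$ is uncurved, and the curvatures of $L_1,\dots,L_m$, taken modulo the units, form a system of coordinates.
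\end{itemize}

\begin{thm}\label{thm:formal}
Under \textup{(H1)} and \textup{(H2)}, after a change of coordinates and an $A_\infty$-isomorphism, the deformed subcategory on $L_1,\dots,L_m$ is given by $(d_0,0)$. In particular, the undeformed subcategory is isomorphic to $Z_\Gamma$.
\end{thm}

\begin{proof}
We first check that the structure is admissible. For adjacent $i,j$, the composite $L_i\to L_j\to L_i$ is nonzero, by duality. It is not a multiple of the unit, since otherwise $L_i$ would be a summand of a shift of $L_j$, giving $\dim\Hom^*(L_i,L_j)\ge2$. As $\Gamma$ is a forest, we can rescale the basis so that the quadratic terms of $dt_i$ in the arrows are those of $d_0t_i$. We take $a_i$ to be the constant term of $dt_i$.

All the remaining terms of $dt_i$ have weight at least $2$, and those of $W$ have weight at least $1$. For an arrow $u\in\{c,c^*\}$, every path in $du$ contains $u$, because $\Gamma$ is a forest. It also contains some $t_i$, because it is odd. So $d-d_0$ raises weight.

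Let $\phi$ be the leading term in \eqref{eq:leading}, and fix a positive root $\alpha$. The object $L_\alpha$ is a sphere. Write $\psi=(P_w\partial_t,W_w)$ for the leading term of its structure. By (H1) and Proposition \ref{prop:rankone}, $p^2$ divides $D-p^2$, where $p=\alpha+P_w(0)+\cdots$. Taking lowest weight terms,
\[
\alpha^2\quad\text{divides}\quad2\alpha\,(P_w-P_w(0))-4sW_w .
\]
Thus $P_w=P_w(0)+2sg$ and $W_w=\alpha g+\alpha^2g'$ for some $g,g'\in S[s]$. In the Hochschild complex of $S\langle t\rangle$, the cochains $(2su\,\partial_t,\alpha u)$ and $(\alpha u\,\partial_t,0)$ are the coboundaries of $ut$ and $\pm ut\partial_t$, for any $u\in S[s]$. Hence $\psi$ is cohomologous to $(P_w(0)\partial_t,0)$, which has degree $2$.

By Lemma \ref{lem:restrict}(1) and Corollary \ref{cor:detect}, the components of $\phi$ of degree $\le0$ are exact. By Lemma \ref{lem:pure}, $\phi$ is then cohomologous to $\sum h_i\partial_{t_i}$, with $h_i\in S$ of weight $w+1$. A gauge transformation of weight $w$, followed by the coordinate change $a_i\mapsto a_i+h_i$, removes $\phi$. We extend the gauge transformation to $\mathcal C$ by the identity on morphisms involving $L_0$, which preserves the hypotheses. Repeating this for increasing $w$ converges in the weight filtration.
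\end{proof}

\section{Spherical twists}\label{sec:twists}

\subsection{Squared twists under deformation}

The next lemma is an algebraic form of the fragility studied in \cite{Siegel}. Write $T_V$ for the twist functor along $V$.

\begin{lemma}\label{lem:fragile}
Consider a deformation over a domain $\OO$ with fraction field $k$. Let $V$ be a sphere with $p=P(0)\ne0$, and let $\mathcal M$ be a module with finite free values. Then there is a morphism $\mathcal M\to\mathcal M'$ of such modules with the following properties. The reduction of $\mathcal M'$ modulo $\mathfrak m$ is $T_V^2$ applied to the reduction of $\mathcal M$. Over $k$, the map $\mathcal M(N)\to\mathcal M'(N)$ is a quasi-isomorphism for every uncurved object $N$.
\end{lemma}

\begin{proof}
Consider the reduced bar complex with terms $\mathcal M(V)\otimes x^{\otimes j}\otimes\hom(-,V)$. Only the insertion of curvature raises $j$. On the term $j=1$, the two possible insertions cancel. So the terms $j=0,1$ form a submodule $\mathcal B$. Let $\mathcal M'$ be the cone of the evaluation map $\mathcal B\to\mathcal M$.

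Modulo $\mathfrak m$, this is the usual expression for $T_V^2\mathcal M$; see \cite{Keating}. For uncurved $N$, the complex $\mathcal B(N)$ consists of two copies of the same module, and the component of its differential from $j=0$ to $j=1$ is $\pm p\cdot\mathrm{id}$. It is therefore acyclic over $k$.
\end{proof}

\subsection{Faithfulness}

In the setting of Section \ref{ssec:formality}, the twists $T_i=T_{L_i}$, $i\ge1$, satisfy the braid relations \cite{ST}. Write $T_\beta$ for the functor associated with $\beta\in B_\Gamma$.

\begin{thm}\label{thm:faithful}
Assume \textup{(H1)} and \textup{(H2)}. If $T_\beta L_i\cong L_i$ for all $0\le i\le m$, then $\beta=1$.
\end{thm}

\begin{proof}
\emph{Step 1: $\beta$ is central.} By Theorem \ref{thm:formal}, the $L_i$ with $i\ge1$ come from a configuration of $2$-spherical objects $P_i$ in the $\Z$-graded derived category of $Z_\Gamma$. Morphisms in the $\Z/2$-graded category are direct sums of graded morphisms. Decompose an isomorphism $L_i\to T_\beta L_i$ and its inverse into homogeneous parts. Since $\Hom^0(P_i,P_i)=\C$, one part is split injective, and so $T_\beta P_i$ is a shift of $P_i$. Thus $T_\beta$ commutes with each graded twist. The graded action is faithful \cite[Theorem 3.1]{BT}, so $\beta$ is central.

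Suppose that $\beta\ne1$. For each component of $\Gamma$, the center of the Artin group is infinite cyclic and contains the full twist \cite{BS}. Replacing $\beta$ by a nonzero power, we can write $\beta=\beta_2^{-1}\beta_1$ with $\beta_1\neq1$. Here $\Gamma=\Gamma_1\sqcup\Gamma_2$, and $\beta_j$ is a product of nonnegative powers of the full twists of the components of $\Gamma_j$. Then $T_{\beta_1}L_0\cong T_{\beta_2}L_0$.

\emph{Step 2: removing $\beta_2$.} Use the coordinates of Theorem \ref{thm:formal}. Put $\OO=\widehat S/(a_i:i\in\Gamma_1)$, with fraction field $k$. Over $\OO$, the objects $L_0$ and $L_i$, $i\in\Gamma_1$, are uncurved. Hence so is the twisted complex $Y=T_{\beta_1}L_0$.

A full twist is a product of conjugates of the $\sigma_i^2$. So $T_{\beta_2}$ is a product of functors $T_V^2$, where each $V$ is a sphere built from the $L_i$, $i\in\Gamma_2$, whose class is a root $\alpha$ of $\Gamma_2$. For the standard trace of $Z_\Gamma$, the curvature of $V$ has trace $\pm\alpha\ne0$, while its unit has trace zero. Thus Lemma \ref{lem:fragile} applies to each factor. It gives a deformation $\mathcal M$ of the Yoneda module of $T_{\beta_2}L_0$ which, over $k$, is isomorphic to $L_0$ on uncurved objects.

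Modulo $\mathfrak m$, the complex $\mathcal M(Y)$ computes the endomorphisms of a sphere, which are even. So the isomorphism $T_{\beta_1}L_0\cong T_{\beta_2}L_0$ lifts to a cocycle in $\mathcal M(Y)$. By Nakayama's lemma, this cocycle identifies $Y$ with $\mathcal M$ on uncurved objects. We conclude that $T_{\beta_1}L_0\cong L_0$ over $k$.

\emph{Step 3: a contradiction.} We now work over $k$. Write $\beta_1$ as a positive word, and compose the natural maps $N\to T_iN$ to obtain
\[
u:L_0\to T_{\beta_1}L_0\cong L_0 .
\]
The cone of $u$ is built from the $L_i$, $i\in\Gamma_1$. The first map $L_0\to T_iL_0$ kills $\Hom^*(L_i,L_0)\ne0$, so $u$ is not invertible. Lemma \ref{lem:field}, applied with $L=L_0$ and $Y=L_i$, shows that the endomorphism algebra of $L_0$ is $k[x]/(x^2)$. Hence $u^2=0$, and $L_0$ is a summand of the cone of $u^2$. So $L_0$ is a perfect module over $Z=Z_{\Gamma_1}\otimes k$.

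Filter the second factor of $L_0\otimes^{\mathbb L}_ZZ$ by path length. This shows that, in the Grothendieck group of modules with finite-dimensional cohomology, $[L_0]=\sum n_i[L_i]$, where $n_i$ is the Euler characteristic of the derived tensor product of $L_0$ with the $i$th simple module. Put $v=\sum n_i\alpha_i$. Then $(v,v)=\chi(L_0,L_0)=2$, while $|(\alpha_i,v)|=|\chi(L_i,L_0)|\ge3$. This contradicts the Cauchy--Schwarz inequality.
\end{proof}

\section{Geometry}\label{sec:geometry}

\subsection{The monotone Fukaya category}

Let $X$ be as in Theorem \ref{thm:main}. We use the categories $\mathcal F(X)_\lambda$ over $\C$ of \cite[Section 2]{Sheridan}, which are weakly Calabi--Yau of parity $n$. An oriented Lagrangian sphere is an object of one of them. Its Floer complex has two even generators $e$ and $[pt]$, so it is a sphere in our sense, and $\chi(L,L')=(-1)^{n/2}L\cdot L'$. If $L\cdot L'\neq0$, the two spheres have the same $\lambda$. Indeed, the Floer differential squares to the difference of the two values, and its square has supertrace zero.

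If the minimal Chern number is at least two, spheres have minimal Maslov number at least four. Seidel's exact triangle \cite[Corollary 17.17]{SeidelBook}, in the monotone form of \cite[Theorem 7.1]{WW}, then gives
\begin{equation}\label{eq:triangle}
\tau_L(L')\cong T_LL' .
\end{equation}

\begin{proposition}\label{prop:bulk}
Let $L_0,\dots,L_m$ be Lagrangian spheres in $\mathcal F(X)_\lambda$. Their full subcategory has a deformation over $\C[[y_0,\dots,y_m]]$ in which the curvature of $L_i$, modulo the unit, is $\pm\sum_j(L_i\cdot L_j)\,y_j\,[pt]+O(y^2)$.
\end{proposition}

\begin{proof}
This is the bulk deformation of \cite[Section 3.8]{FOOO} by the class $\sum y_j\,PD[L_j]$. We recall why classical transversality suffices; compare \cite{Siegel,SheridanBig}.

For a word $J=(j_1,\dots,j_r)$ with $r\ge1$, consider discs with $d\ge0$ inputs, one output, and $r$ ordered interior points $z_l$, which may coincide. Compactify by trees of discs. Choose perturbation data, and diffeomorphisms $g_1,\dots,g_r$ of $X$ close to the identity, depending on the modulus. As in \cite[Section 9]{SeidelBook}, choose them inductively and consistently with the boundary strata, numbering the points on each component in their given order. No symmetry is imposed. Let $\mathfrak q_J$ count rigid solutions with $u(z_l)\in g_l(L_{j_l})$, and put $\mathfrak q_\emptyset=\mu$.

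Monotonicity bounds the energy. A disc bubble without marked points lowers the dimension of the remaining configuration by at least two. Sphere bubbles also occur in codimension at least two. For example, if $l$ marked points move onto one bubble, their coincidence costs $2l-2$ dimensions, their positions on the bubble restore $2l$, and the bubble attached at a prescribed point costs $4$. Replacing multiple covers by simple curves only lowers the Chern number.

The boundaries of the one-dimensional moduli spaces therefore give $\sum\mathfrak q_{J'}\circ\mathfrak q_{J''}=0$, summed over the splittings of $J$ into complementary subwords. The constraints contribute no signs, since $n$ is even. Hence $\sum_Jy_{j_1}\cdots y_{j_r}\,\mathfrak q_J/r!$ satisfies the curved $A_\infty$-equations. Its linear term is the closed--open map. The $[pt]$-component of $CO^0(PD[L_j])$ on $L_i$ has Maslov index zero, so it is the classical restriction $\pm L_i\cdot L_j$.
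\end{proof}

\subsection{Choosing the additional sphere}

\begin{lemma}\label{lem:probe}
Under the hypothesis of Theorem \ref{thm:main}, there is a Lagrangian sphere $L_0$ with $|L_0\cdot\alpha|\ge3$ for all roots $\alpha$ of $\Gamma$.
\end{lemma}

\begin{proof}
Dehn twists act on homology by reflections. So the set of classes of Lagrangian spheres is closed under its own reflections, and it contains all roots. Call two such classes $u,v$ a hyperbolic pair if $|u\cdot v|\ge3$. The product $g$ of their reflections acts on their span with trace $(u\cdot v)^2-2\ge7$. Suppose a root $\alpha$ is not orthogonal to this span. Then $g^rv\cdot\alpha$ is a nonzero integer solution of a hyperbolic linear recurrence. It cannot tend to zero, so $|g^rv\cdot\alpha|\to\infty$.

It thus suffices to find a hyperbolic pair whose span is orthogonal to no root. Start with a pair $(K,L_i)$, whose span is orthogonal to no component of $\Gamma$. Suppose the span of the current pair is orthogonal to some root. By connectedness of its component, there are roots $\alpha,\alpha'$ with $\alpha\cdot\alpha'\ne0$, such that $\alpha$ is orthogonal to the span and $\alpha'$ is not. For large $r$, the pair $(g^rv,\alpha')$ is hyperbolic, and the set of roots orthogonal to its span is strictly smaller. Now iterate.
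\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $L_0$ from Lemma \ref{lem:probe}. All the spheres lie in one summand, and (H1) holds. The Gram matrix of $L_0,\dots,L_m$ is nondegenerate. Otherwise the projection of $[L_0]$ to the span of the roots would have norm $2$, contradicting (H1).

By Proposition \ref{prop:bulk}, the curvatures modulo units therefore form a coordinate system $a_0,\dots,a_m$. Restrict to $a_0=0$. The curvature of $L_0$ is then a scalar, and we subtract this scalar from the curvature of every object. This gives (H2). Theorems \ref{thm:formal} and \ref{thm:faithful} prove (1) and (2).

If $\beta$ lies in the kernel of \eqref{eq:artin}, it takes each sphere to a Hamiltonian isotopic one. By \eqref{eq:triangle}, $T_\beta L_i\cong L_i$ for all $i\ge0$, so $\beta=1$.
\end{proof}

\section{Examples}\label{sec:examples}

We use the standard fact that an ADE singularity in a degeneration of $X$ gives a configuration of vanishing cycles of the same type in $X$; see \cite[Section 6]{KS} for type $A$, and \cite{SeidelBook}. By Moser's theorem, the smooth members of each family below are symplectomorphic.

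\subsection{Vanishing lattices}\label{ssec:lattices}

Let $X$ be a complete intersection of even dimension, a Gushel--Mukai fourfold, or a Verra fourfold. Let $V\subset H^n(X;\C)$ be the orthogonal complement of the ambient classes. It is spanned by vanishing cycles, which form a single orbit of the monodromy group; see \cite[Chapter 3]{Voisin}, and \cite{LP} for Verra fourfolds.

Every Lagrangian sphere has its class in $V$. Indeed, as noted in \cite{Kim}, the ambient middle cohomology is spanned by products of divisor classes and by Chern classes, and these vanish on a sphere.

Suppose the monodromy group is infinite. By Deligne's lemma \cite[Section 4.4]{Deligne}, it is then Zariski dense in $O(V)$. The vanishing cycles are thus Zariski dense in an irreducible affine quadric, and some vanishing cycle $K$ avoids the finitely many hyperplanes $\{v\cdot L_i=c\}$ with $|c|\le2$, $c\in\Z$. So Theorem \ref{thm:main} applies to every ADE configuration.

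\begin{proof}[Proof of Theorem \ref{thm:fourfolds}(1), and of the upper bounds in (2)]
Both fourfolds have index two and $h^{3,1}=1$. The space $V$ has dimension $22$, respectively $21$, so its real form has signature $(20,2)$, respectively $(19,2)$. An irreducible group preserving an indefinite form is infinite, which proves (1). An $A_m$-configuration spans a positive definite lattice of rank $m$, which gives the bounds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ci}]
Projective space of even dimension contains no Lagrangian spheres. For the other complete intersections of even dimension, the monodromy group is infinite except for quadrics, intersections of two quadrics, and cubic surfaces \cite{BeauvilleMon}. Cubic surfaces have index one.

For the converse, put $r=n+3$ and consider the families
\[
\Big\{\sum_{i\ge1}x_i^2=\epsilon x_0^2\Big\}\subset\PP^{n+1},\qquad
\Big\{\sum_{i+j=r+1}x_ix_j=0,\ \ \sum_{i+j=r}x_ix_j=\epsilon x_r^2\Big\}\subset\PP^{n+2},
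\]
where $1\le i,j\le r$ in the second family. Its pencil of quadrics has discriminant $\lambda^r\pm\epsilon$. In both families the fibers over $\epsilon\ne0$ are smooth, and the central fiber has one singular point, of type $A_1$ and $A_{n+2}$ respectively. A diagonal circle action rotates $\epsilon$, so the monodromy has finite order in $\pi_0\Symp(X)$. But it is the image of a nontrivial positive braid, which has infinite order.
\end{proof}

\subsection{Two plane sextics}

Realize $A_r$ as the vectors with coordinate sum zero in $\bigoplus_{i=1}^{r+1}\Z e_i$. Let $\Lambda_{18}\subset A_{20}$ be the orthogonal complement of $e_{20}-e_{21}$, whose root system is $A_{18}$. Put $\Lambda_{19}=A_{19}$.

\begin{lemma}\label{lem:K3}
For $r=18,19$ there is a $K3$ surface $\Sigma$ with $\operatorname{Pic}\Sigma=\Z h\oplus\Lambda_r(-1)$ and $h^2=2$, such that $|h|$ defines a map $\pi:\Sigma\to\PP^2$ of degree two. The branch sextic $C=\{f=0\}$ has a single singular point $o$, of type $A_r$. The exceptional curves are $E_i=e_i-e_{i+1}$ for $1\le i\le r$.
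\end{lemma}

\begin{proof}
Write $\langle q\rangle$ for the cyclic discriminant form with a generator of square $q$ modulo $2$. The negative of the discriminant form of the proposed Picard lattice is
\[
\langle-\tfrac12\rangle^{\oplus2}\oplus\langle\tfrac23\rangle\oplus\langle\tfrac47\rangle\quad(r=18),\qquad
\langle-\tfrac12\rangle\oplus\langle-\tfrac14\rangle\oplus\langle\tfrac45\rangle\quad(r=19).
\]
These are the discriminant forms of $\operatorname{diag}(6,14)$ and $\operatorname{diag}(2,20)$. Gluing gives an even unimodular lattice of signature $(3,19)$ \cite{Nikulin}, and surjectivity of the period map gives $\Sigma$. After applying reflections, $h$ is nef and the $E_i$ are the irreducible curves orthogonal to it. All classes have even degree, so $|h|$ has no base points.
\end{proof}

\subsection{Gushel--Mukai fourfolds}

We construct a singular Gushel--Mukai fourfold from the sextic with $r=18$. The construction reverses O'Grady's passage from a Lagrangian subspace of $\wedge^3\C^6$ to a plane sextic \cite{OGrady}, and then uses the correspondence of Debarre--Kuznetsov \cite{DK}. We give the required local computations directly.

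\begin{lemma}\label{lem:bordered}
For $r=18$, there are coordinates $w$ with $o=(0:0:1)$, and a symmetric $3\times3$ matrix $M(w)$ of quadrics with $M(o)$ invertible, such that
\[
f=\det\begin{pmatrix}M&l\\ l^T&0\end{pmatrix},\qquad l=(w_1,w_2,0)^T .
\]
\end{lemma}

\begin{proof}
Put $v=e_1+e_2-e_{20}-e_{21}$ and $F=h-v$. Then $F^2=-2$, $F\cdot h=2$ and $F\cdot E_i=\delta_{i2}$, so $F$ is effective. Since degrees are even, $F=F_0+\varepsilon$ with $F_0$ irreducible and $\varepsilon$ a nonnegative sum of the $E_i$. From $-2\le F_0^2\le-2+\varepsilon^2$ we get $\varepsilon=0$. Since $v$ is not a sum of the $E_i$, the image of $F$ is not a line. So $F$ maps isomorphically to a smooth conic $\{q_2=0\}$. Hence $f=c^2-q_2q_4$ for a cubic $c$ and a quartic $q_4$.

Choose local coordinates with $f=y^2-u^{19}$. As $F$ meets only $E_2$, and transversely, $u$ and $y$ vanish on $F$ to orders $1$ and $2$. Give $u$ weight $1$ and $q_2$ weight $2$. Up to terms of higher weight, $y=\gamma q_2+\epsilon u^2$ with $\gamma\epsilon\ne0$. After changing the sign of $c$ and adding a multiple of $q_2$, we may assume that $c=-\gamma q_2+\epsilon u^2$ to leading order. Then $q_4=-4\gamma\epsilon u^2$ to leading order, so $q_4$ is singular at $o$.

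Take $w_2=0$ to be the tangent line of the conic at $o$, and choose quadrics $m_{ij}$ with
\[
q_2=m_{33},\qquad c=w_2m_{13}-w_1m_{23},\qquad q_4=w_2^2m_{11}-2w_1w_2m_{12}+w_1^2m_{22}.
\]
The bordered determinant is $c^2-q_2q_4$. At $o$ we have $m_{33}=m_{23}=0$ and $m_{13}m_{22}\ne0$, so $M(o)$ is invertible.
\end{proof}

\begin{proposition}\label{prop:GM}
There is a quadric section of a smooth hyperplane section of $\Gr(2,5)$ with an $A_{20}$ singularity.
\end{proposition}

\begin{proof}
\emph{Step 1: a function on $3\times3$ matrices.} Let $\Mat$ be the space of $3\times3$ matrices $\xi$. Put $\xi_0=\operatorname{diag}(1,1,0)$, so that $\xi_0w=l$. Choose a quadratic form $g$ on $\Mat^\vee$ with $g(w\otimes y)=y^TM(w)y$. We are free to add $2\times2$ minors to $g$. The combination of the principal minors with indices $12,13,23$ and coefficients $1,1,2$ is nondegenerate on $\xi_0^\perp$. So we may assume that $g$ is nondegenerate there. Let $q$ be the dual form, viewed on $\Mat$ with kernel $\C\xi_0$.

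Put $K_w=\{\xi:\xi w=0\}$, and consider the form
\[
2\langle\xi,\zeta\rangle-g(\zeta)-2\lambda\langle\xi_0,\zeta\rangle,\qquad(\xi,\zeta,\lambda)\in K_w\oplus\Mat^\vee\oplus\C .
\]
Splitting off the nondegenerate block $(\zeta,\lambda)$ leaves $q|_{K_w}$. Splitting off instead the block formed by $K_w$ and a complement of $K_w^\perp=w\otimes\C^3$ leaves the bordered matrix, up to sign. So, locally in $w$, the determinant of $q|_{K_w}$ is $f(w)$ times a unit, and the kernel of $q|_{K_o}$ is $\C\xi_0$.

Near $[\xi_0]$, the hypersurface $\{\det=0\}\subset\PP^8$ is isomorphic to $\{(w,[\xi]):\xi\in K_w\}$. Completing squares along the fibers shows that $q$ has an $A_{18}$ singularity on this hypersurface at $[\xi_0]$.

The function $\Phi=q+\det$ has corank one at the origin, so it has type $A_j$ for some $j\le\infty$. Its strict transform under the blowup of the origin has type $A_{j-2}$ at $[\xi_0]$. This strict transform is $q(\xi)+\lambda\det\xi$, and $\det$ is a local coordinate at $[\xi_0]$. It is therefore stably equivalent to $q|_{\det=0}$. Hence $j=20$.

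\emph{Step 2: a Lagrangian subspace.} Write $V_6=V_3\oplus V_3'$, with $w\in V_3$ and $\Mat=\Hom(V_3,V_3')$. Then $\wedge^3V_6=\C\oplus\Mat\oplus\Mat^\vee\oplus\C$, and $\Gr(3,V_6)$ is parametrized near $[V_3]$ by $(1,\xi,d\det_\xi,\det\xi)$. The subspace
\[
A=\{(\lambda,\xi,-dq_\xi,0)\}
\]
is Lagrangian. By Euler's identity, $\PP(A)\cap\Gr(3,V_6)$ is defined near $[V_3]$ by $\Phi$ and its derivatives. So $[V_3]$ is an isolated point of this scheme, with local ring $\C[u]/(u^{20})$.

For $0\neq v\in V_6$, put $F_v=v\wedge\wedge^2V_6$. For $w\in V_3$, we have $A\cap F_w=\wedge^3V_3\oplus\ker(q|_{K_w})$, which is a line when $f(w)\ne0$. The condition $A\cap F_v\ne0$ is the vanishing of one determinant on $\PP^5$. So there is $v\notin V_3$, near such a $w$, for which $A\cap F_v$ is a line $\C\omega$. The point $[\omega]$ is close to $[V_3]$ and different from it, so $\omega$ is not decomposable.

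\emph{Step 3: the fourfold.} Choose a complement $V_5\supset V_3$ to $v$. Then $\wedge^3V_6=\wedge^3V_5\oplus F_v$ is the cotangent space of $\wedge^3V_5$. The annihilator $H\subset\wedge^3V_5$ of $\omega$ is a hyperplane. It cuts $\Gr(3,V_5)\cong\Gr(2,5)$ transversely, because $\omega$ is not decomposable. Since $A$ is Lagrangian, there is a quadratic form $Q$ on $H$ with
\[
A=\{(z,\zeta):z\in H,\ \zeta|_H=dQ_z\}.
\]
Where $z\ne0$, the cone over $\Gr(3,V_6)$ is the conormal bundle of the cone over $\Gr(3,V_5)$. Its intersection with $A$ is thus the critical scheme of $Q$ on the cone over $\Gr(3,V_5)\cap\PP(H)$. Consequently the singular scheme of $\Gr(3,V_5)\cap\PP(H)\cap\{Q=0\}$ has local ring $\C[u]/(u^{20})$ at $[V_3]$. A hypersurface germ with this Tjurina algebra has type $A_{20}$.
\end{proof}

\subsection{Verra fourfolds}

A Verra fourfold is a double cover of $\PP^2\times\PP^2$ branched along a divisor of bidegree $(2,2)$.

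\begin{proposition}\label{prop:Verra}
There is such a double cover with an $A_{19}$ singularity.
\end{proposition}

\begin{proof}
Take the sextic with $r=19$. It is irreducible, because its two branches at $o$ have intersection number $10>d(6-d)$. Locally $C=\{y^2=u^{20}\}$, and $\OO_C$ consists of pairs of functions on the two branches that agree modulo $u^{10}$. Requiring them instead to be opposite modulo $u^{10}$ defines a line bundle $\eta$ with $\eta^2\cong\OO_C$. Let $\mathcal T$ be the tangent bundle of $\PP^2$. We claim that
\begin{equation}\label{eq:vanish}
H^0(C,\eta\otimes\mathcal T)=0 .
\end{equation}
We use the following observation. If a class $G\in\operatorname{Pic}\Sigma$ satisfies $G\cdot h=0$ and $G\cdot E_i\le0$ for all $i$, then it is a nonnegative sum of the $E_i$. This holds because $h^\perp$ is the root lattice and the inverse Cartan matrix is positive.

Suppose that $\sigma\ne0$ is a section. Since $H^1(\PP^2,S^2\mathcal T(-6))=0$, the square $\sigma^2$ extends to a section $\nu$ of $S^2\mathcal T$. The discriminant of $\nu$ is a sextic vanishing on $C$, hence a constant multiple of $f$.

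Suppose first that this constant is nonzero. Then $\nu$ has isolated zeros, and $\pi^*\nu$ has two distinct linear factors, exchanged by the covering involution. Let $\OO(G)\subset\pi^*\mathcal T$ be the saturated subsheaf spanned by one factor. As a section of the product of the two subsheaves, $\pi^*\nu$ vanishes only on exceptional curves. So $G\cdot h=0$. Also $G\cdot E_i\le0$, since $\pi^*\mathcal T$ is trivial on $E_i$. By the observation, the factor is spanned by a global section of $\pi^*\mathcal T$. But $H^0(\pi^*\mathcal T)=H^0(\mathcal T)$, so the factor is invariant under the involution, a contradiction.

Suppose now that the discriminant vanishes. Then $\nu=g\theta^2$, where $\theta$ is a section of $\mathcal T(-j)$, $g$ is a squarefree form of degree $2j$, and $j\in\{0,1\}$.

If $j=0$, we may take $g=1$. Then $\sigma=\pm\theta$ on the normalization, so $\theta$ vanishes to order $10$ on both branches. The components of $\theta$ under $\mathcal T\subset\OO(2)^{\oplus3}$ are conics meeting $C$ with multiplicity at least $20$. Hence $\theta=0$, a contradiction.

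If $j=1$, the reduced conic $g$ has even intersection number with $C$ at every point. So $f$ restricts to a square on each component of $g$, and that component lifts birationally to a curve $F\subset\Sigma$. A line is excluded, since degrees on $\Sigma$ are even. For a smooth conic, the observation shows that $h-F$ is effective, so $F$ maps to a line. This contradiction proves \eqref{eq:vanish}.

The Euler sequence and \eqref{eq:vanish} give $H^0(\eta(1))=0$, and by duality $H^1(\eta(2))=0$. Thus $\eta$ is $3$-regular, with $h^0(\eta(2))=3$ and $h^0(\eta(3))=9$. The kernel of $H^0(\eta(2))\otimes H^0(\OO(1))\to H^0(\eta(3))$ is the group \eqref{eq:vanish}, so this map is bijective. The module of sections of $\eta$ is therefore generated by three elements of degree two.

By \cite[Theorem B]{BeauvilleDet}, a line bundle on an integral plane curve whose square is a twist of the structure sheaf has a symmetric minimal resolution. Here it takes the form
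\[
0\to\OO(-4)^{\oplus3}\xrightarrow{\ M\ }\OO(-2)^{\oplus3}\to\eta\to0,\qquad\det M=f .
\]
Since $\eta$ is invertible, $M(o)$ has corank one. Completing squares at the point $(o,\ker M(o))$ shows that the double cover $z^2=y^TM(w)y$ has an $A_{19}$ singularity there.
\end{proof}

Smoothing the varieties of Propositions \ref{prop:GM} and \ref{prop:Verra} gives an $A_{20}$-configuration in every Gushel--Mukai fourfold and an $A_{19}$-configuration in every Verra fourfold. Together with Section \ref{ssec:lattices}, this completes the proof of Theorem \ref{thm:fourfolds}.

\end{document}
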